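\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\X}{\mathbb X}
\newcommand{\N}{\mathbb N}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lt}{\mathbf L_m^{\mathrm{ch},t}}
\newcommand{\Lc}{\mathbf L_m^{\mathrm{ch}}}
\newcommand{\tg}{\tilde g}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Lebesgue inequalities for Chebyshev greedy algorithms]
{Optimal constants in Lebesgue inequalities for Chebyshev thresholding
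greedy algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the Lebesgue inequality of Bern\'a, Blasco, Garrig\'os,
Hern\'andez and Oikhberg for the Chebyshev Weak Thresholding Greedy Algorithm
with respect to a general Markushevich basis. The factor $2/t$ in front of
their super-democracy term can be lowered to
$\frac1t+1+\frac12\log\frac1t$, and this is the best possible value for every
weakness parameter $t$. We also answer their question about an inequality
stated by Shao and Ye, which involves only the disjoint super-democracy
parameter. That inequality is false. It becomes true for all bases when its
constant $2$ is replaced by $3$, and no smaller constant works. For the weak
algorithm it holds with $4/t$, and the number $4$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\X$ is a real or complex Banach space and
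$\cB=\{\be_n\}_{n=1}^\infty$ is a seminormalized Markushevich basis, or
\emph{M-basis}. This means that the span of $\cB$ is dense, that the
biorthogonal functionals $\be_n^*$ separate the points of $\X$, and that
$\sup_n(\|\be_n\|+\|\be_n^*\|)<\infty$. For a finite set $A\subset\N$ we
denote by $\X_A$ the span of $\{\be_n\}_{n\in A}$, and we put
\[
P_Ax=\sum_{n\in A}\be_n^*(x)\be_n,\qquad
\one_{\e A}=\sum_{n\in A}\e_n\be_n .
\]
The letters $\e,\eta$ always stand for families of scalars of modulus one.

Let $0<t\le1$. The class $G(x,m,t)$ of \emph{$t$-greedy sets} consists of the
sets $A$ with $|A|=m$ and
\[
\min_{n\in A}|\be_n^*(x)|\ge t\max_{n\notin A}|\be_n^*(x)|.
\]
For $t=1$ we speak of \emph{greedy sets}, and we count the empty set as
greedy. The Chebyshev Weak Thresholding Greedy Algorithm selects some
$A\in G(x,m,t)$ and returns a best approximation to $x$ from $\X_A$. It goes
back to Dilworth, Kalton and Kutzarova \cite{DKK} for $t=1$, and to Dilworth,
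Kutzarova and Oikhberg \cite{DKO} for general $t$. Its \emph{Lebesgue
parameter} $\Lt$ is the least number such that
\[
\dist(x,\X_A)\le\Lt\,\sigma_m(x),\qquad x\in\X,\quad A\in G(x,m,t),
\]
where $\sigma_m(x)=\inf_{|B|=m}\dist(x,\X_B)$. When $t=1$ we write $\Lc$.

The estimates for $\Lt$ involve the following quantities.
\begin{itemize}
\item Quasi-greedy parameters:
\[
g_m^c=\sup\frac{\|x-P_\Lambda x\|}{\|x\|},\qquad
\tg_m=\sup\frac{\|P_{\Lambda\setminus\Lambda'}x\|}{\|x\|},
\]
where $x\ne0$, and $\Lambda'\subset\Lambda$ are greedy sets of $x$ with
$|\Lambda|\le m$. Clearly $g_m^c\le1+\tg_m$.
\item Super-democracy parameters:
\[
\tmu_m=\sup_{|A|=|B|\le m}\frac{\|\one_{\e A}\|}{\|\one_{\eta B}\|},\qquad
\tmu_m^d=\sup_{\substack{|A|=|B|\le m\\A\cap B=\emptyset}}
\frac{\|\one_{\e A}\|}{\|\one_{\eta B}\|}.
\]
\item The parameter for constant coefficients:
$\gamma_m=\sup_{B\subset A,\,|A|\le m}\|\one_{\e B}\|/\|\one_{\e A}\|$.
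\item The squeeze symmetry parameter $\lambda_m$ of \cite{AAB}, which is the
least number such that
\[
\min_{n\in\Lambda}|\be_n^*(x)|\,\|\one_{\e D}\|\le\lambda_m\|x\|
\]
whenever $\Lambda$ is a greedy set of $x$ and $1\le|D|=|\Lambda|\le m$.
\end{itemize}

Extending the results of \cite{DKO} beyond quasi-greedy bases, Bern\'a,
Blasco, Garrig\'os, Hern\'andez and Oikhberg \cite[Theorem 1.2]{BBGHO} proved
that every M-basis satisfies
\begin{equation}\label{old}
\Lt\le g_{2m}^c+\frac2t\min\big\{\tg_m\tmu_m,\
\gamma_{2m}\tg_{2m}\tmu_m^d\big\}.
\end{equation}
Shao and Ye \cite[Theorem 3.5]{SY} had stated the stronger estimate
\begin{equation}\label{SY}
\Lc\le g_{2m}^c+2\,\tg_m\tmu_m^d .
\end{equation}
A gap in their argument was pointed out in \cite[Remark 3.1]{BBGHO}, where it
is asked whether \eqref{SY} holds nonetheless. More recently, Berasategui,
Bern\'a, Chu and Garc\'ia \cite[Theorem 1.12]{BBCG} showed that
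$\Lc\lesssim\max\{\tg_m,\lambda_m\}$, which is the best general upper
estimate known to us. Lower estimates for individual bases can be found in
\cite{BBGHO,BL}.

The purpose of this paper is to find the optimal form of \eqref{old} and to
decide \eqref{SY}. Set
\[
c(t)=\frac1t+1+\frac12\log\frac1t .
\]
Then $c(1)=2$, while $c(t)<2/t$ for $t<1$, and $t\,c(t)\to1$ as $t\to0$.

\begin{theorem}\label{th1}
For every M-basis, every $m\ge1$ and every $t\in(0,1]$,
\begin{equation}\label{new1}
\Lt\le g_m^c+c(t)\,\lambda_m
\le g_m^c+c(t)\,\tg_m\min\big\{\tmu_m,\ 2\tmu_m^d+1\big\}.
\end{equation}
\end{theorem}

For $t=1$ the first inequality is a small refinement of what the proof in
\cite{BBCG} gives. The new features are the dependence on $t$ and the bound
in terms of $\tmu_m^d$ alone. Our second result is the correct version of
\eqref{SY}.

\begin{theorem}\label{th2}
For every M-basis and every $m\ge1$,
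\begin{equation}\label{new2}
\Lc\le g_m^c+3\,\tg_m\tmu_m^d .
\end{equation}
Moreover, for every $t\in(0,1]$,
\begin{equation}\label{new3}
\Lt\le g_m^c+\frac4t\,\tg_m\tmu_m^d .
\end{equation}
\end{theorem}

So the factor $\gamma_{2m}$ in \eqref{old} is not needed, and no parameter of
order $2m$ has to appear. This can improve \eqref{old} by a power of $m$; see
Remark \ref{gain}. Our third result shows that the constants above are sharp.

\begin{theorem}\label{th3}
Fix $t\in(0,1]$, and let $\nu_m$ and $C$ be given by either of the following:
\begin{enumerate}
\item[(i)] $\nu_m=\tmu_m$ and $C=c(t)$;
\item[(ii)] $\nu_m=\tmu_m^d$, with $C=3$ if $t=1$ and $C=2+2/t$ if $t<1$.
\end{enumerate}
Then, over either scalar field, there is an M-basis with
$\|\be_n\|=\|\be_n^*\|=1$ for all $n$ such that
\begin{equation}\label{sharp1}
\limsup_{m\to\infty}\frac{\Lt-K\,g_{2m}^c}{\tg_m\,\nu_m}\ge C
\qquad\text{for every }K\ge0,
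\end{equation}
and
\begin{equation}\label{sharp2}
\limsup_{m\to\infty}\frac{\Lt-C\,\tg_m\,\nu_m}{g_m^c}\ge1 .
\end{equation}
\end{theorem}

In particular, there is a basis for which \eqref{SY} fails for infinitely
many $m$. By \eqref{sharp1}, neither $c(t)$ in \eqref{new1} nor $3$ in
\eqref{new2} can be lowered, even if $g_m^c$ is replaced by an arbitrary
multiple of $g_{2m}^c$. By \eqref{sharp2}, with these constants the
coefficient $1$ of $g_m^c$ cannot be lowered either. Letting $t\to1^-$ in
(ii) shows that $4$ is the least number for which \eqref{new3} holds for all
$t$. Thus the best coefficient of $\tg_m\tmu_m^d$ is discontinuous at $t=1$.
We do not determine its exact value for a \emph{fixed} $t<1$; Remark
\ref{fixedt} gives the bounds that we can prove.

Section \ref{s2} contains the auxiliary lemmas. Theorems \ref{th1} and
\ref{th2} are proved in Section \ref{s3}, and the bases of Theorem \ref{th3}
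are built in Section \ref{s4}. Section \ref{s5} compares the different
bounds.

\section{Preliminary results}\label{s2}

In this section we fix $f\in\X$ and a \emph{greedy ordering} of $f$, that is,
an injection $\pi:\N\to\N$ such that all the sets
$\Gamma_j=\{\pi(1),\dots,\pi(j)\}$ are greedy for $f$. We put
$\Gamma_0=\emptyset$ and
\[
a_j=|\be^*_{\pi(j)}(f)|,\qquad \eta_n=\sgn\be_n^*(f),\qquad
\Lambda_s=\{n:|\be_n^*(f)|>s\}\quad(s>0),
\]
with $\sgn0=1$. The truncation of $f$ at height $s$, introduced in
\cite{DKK}, is
\[
T_sf=f-P_{\Lambda_s}f+s\one_{\eta\Lambda_s}.
\]
Comparing coefficients gives $T_sf=\int_0^1(f-P_{\Lambda_{s/u}}f)\,du$.
Hence, as in \cite[Lemma 2.5]{BBG},
\begin{equation}\label{trunc}
\|T_sf\|\le g_m^c\|f\|\qquad\text{if }|\Lambda_s|\le m .
\end{equation}
By convexity, for every finite set $D$,
\begin{equation}\label{conv}
\Big\|\sum_{n\in D}c_n\be_n\Big\|\le
\max_{n\in D}|c_n|\ \sup_\e\|\one_{\e D}\|.
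\end{equation}
Enlarging $E$ by new indices and using \eqref{conv}, one also gets
\cite[Lemma 5.1]{BBGHO}:
\begin{equation}\label{disj}
\|\one_{\e E}\|\le\tmu_m^d\|\one_{\eta I}\|\qquad
\text{if }E\cap I=\emptyset\text{ and }|E|\le|I|\le m .
\end{equation}

The case $i=0$ of the next lemma is \cite[Lemma 2.3]{BBG}, and the same
summation by parts works for every interval of the greedy ordering.

\begin{lemma}\label{interval}
If $0\le i<j\le m$, then
$a_j\|\one_{\eta(\Gamma_j\setminus\Gamma_i)}\|\le\tg_m\|f\|$.
\end{lemma}

\begin{proof}
We may assume that $a_j>0$. Let $b_i=0$, and $b_l=a_j/a_l$ for $i<l\le j$.
These numbers are nondecreasing and $b_j=1$. Therefore
\[
a_j\one_{\eta(\Gamma_j\setminus\Gamma_i)}
=\sum_{l=i+1}^j(b_l-b_{l-1})\,P_{\Gamma_j\setminus\Gamma_{l-1}}f
\]
is a convex combination of vectors of norm at most $\tg_m\|f\|$.
\end{proof}

In \cite[Theorem 5.2]{BBGHO}, $\tmu_m$ is compared with $\tmu_m^d$ for
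Schauder bases by cutting a set into two halves in the natural order. We
borrow this idea, but we cut in the greedy ordering. Lemma \ref{interval}
then takes the place of the basis constant.

\begin{lemma}\label{split}
Let $1\le k\le m$ and $|D|\le k$. For every $\e$,
\[
a_k\|\one_{\e D}\|\le\tg_m\|f\|\cdot
\begin{cases}
\tmu_m^d&\text{if }D\cap\Gamma_k=\emptyset,\\
2\tmu_m^d&\text{if }D\ne\Gamma_k,\\
2\tmu_m^d+1&\text{if }D=\Gamma_k.
\end{cases}
\]
\end{lemma}

\begin{proof}
The first case follows from \eqref{disj} with $I=\Gamma_k$ and Lemma
\ref{interval}.

Suppose that $D\ne\Gamma_k$. We claim that there is $p$ such that
$I_1=\Gamma_p$ and $I_2=\Gamma_k\setminus\Gamma_p$ satisfy
\[
|D\cap I_2|\le|I_1|\qquad\text{and}\qquad|D\cap I_1|\le|I_2|.
\]
If $k$ is even, take $p=k/2$. If $k$ is odd, pick a point of
$\Gamma_k\setminus D$, and choose $p=(k\pm1)/2$ so that this point lies in
the larger of $I_1$ and $I_2$. This proves the claim.

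Put $D\cap I_2$ in a set $E_1$ and $D\cap I_1$ in a set $E_2$. Since
$|D|\le|I_1|+|I_2|$, the points of $D\setminus\Gamma_k$ can be shared out so
that $D=E_1\cup E_2$ is a partition with $|E_i|\le|I_i|$. By construction
$E_i\cap I_i=\emptyset$. Now \eqref{disj} and Lemma \ref{interval} give
\[
a_k\|\one_{\e D}\|\le
\tmu_m^d\,a_k\big(\|\one_{\eta I_1}\|+\|\one_{\eta I_2}\|\big)
\le2\tmu_m^d\,\tg_m\|f\|.
\]

Finally, if $D=\Gamma_k$, apply the second case to $D\setminus\{\pi(1)\}$ and
use that $a_k\|\be_{\pi(1)}\|\le\|P_{\Gamma_1}f\|\le\tg_m\|f\|$.
\end{proof}

Lemmas \ref{interval} and \ref{split} yield at once
\begin{equation}\label{lam}
\lambda_m\le\tg_m\min\big\{\tmu_m,\ 2\tmu_m^d+1\big\}.
\end{equation}

\section{Proof of the main results}\label{s3}

Both upper estimates begin in the same way. Let $x\in\X$, $A\in G(x,m,t)$,
$|B|=m$ and $z\in\X_B$. We have to bound $\dist(x,\X_A)$ in terms of the norm
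of $f=x-z$, to which the notation of Section \ref{s2} now refers. Put
\[
D=B\setminus A,\qquad k=|D|=|A\setminus B|,\qquad
\alpha=\max_{n\notin A}|\be_n^*(x)|.
\]
If $k=0$, then $\dist(x,\X_A)\le\|f\|$. If $\alpha=0$, then $x\in\X_A$. So
assume that $k\ge1$ and $\alpha>0$. The vectors $f$ and $x$ have the same
coefficients outside $B$, and in particular on $A\setminus B$. Thus
\begin{equation}\label{delta}
\delta:=a_k\ge t\alpha>0 .
\end{equation}
By homogeneity we may take $\|f\|=1$.

If $y\in\X$ has the same coefficients as $x$ outside $A$, then $x-y\in\X_A$,
and so $\dist(x,\X_A)\le\|y\|$. Outside $A\cup B$ the coefficients of $f$
have modulus at most $\alpha$. Hence, as in \cite{DKK,BBGHO},
\begin{equation}\label{basic}
\dist(x,\X_A)\le\big\|T_sf+P_D(x-T_sf)\big\|\qquad
\text{for every }s\ge\alpha .
\end{equation}
We shall only truncate at heights $s\ge\delta$. For these $|\Lambda_s|<k$,
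so that $\|T_sf\|\le g_m^c$ by \eqref{trunc}.

\subsection{Proof of Theorem \ref{th1}}
In view of \eqref{lam}, only the first inequality needs proof. By
\eqref{conv} and the definition of $\lambda_m$,
\begin{equation}\label{PD}
\|P_D(x-T_\delta f)\|\le(\alpha+\delta)\sup_\e\|\one_{\e D}\|
\le\Big(\frac\alpha\delta+1\Big)\lambda_m\le\Big(\frac1t+1\Big)\lambda_m .
\end{equation}
If $\delta\ge\alpha$, the result follows from \eqref{basic} with $s=\delta$.

Suppose that $\delta<\alpha$, and let
\[
v=T_\alpha f-T_\delta f=\int_\delta^\alpha\one_{\eta\Lambda_s}\,ds .
\]
We split the vector in \eqref{basic}, with $s=\alpha$, as
\begin{equation}\label{ident}
T_\alpha f+P_D(x-T_\alpha f)
=\frac{T_\alpha f+T_\delta f}2+\frac{v-2P_Dv}2+P_D(x-T_\delta f).
\end{equation}
The first summand has norm at most $g_m^c$, and the last one is controlled by
\eqref{PD}. For the middle one, let $\eta'$ be obtained from $\eta$ by
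changing the signs on $D$. For $s\ge\delta$, the set $\Lambda_s$ is greedy
for $f$ and has fewer than $m$ elements, so
$s\|\one_{\eta'\Lambda_s}\|\le\lambda_m$. Consequently
\[
\|v-2P_Dv\|=\Big\|\int_\delta^\alpha\one_{\eta'\Lambda_s}\,ds\Big\|
\le\lambda_m\log\frac\alpha\delta\le\lambda_m\log\frac1t .
\]
Adding the three bounds gives $\dist(x,\X_A)\le g_m^c+c(t)\lambda_m$. \qed

\subsection{Proof of Theorem \ref{th2}}
First let $t$ be arbitrary. If $D=\Gamma_k$, we use
$y=(f-P_{\Gamma_k}f)+P_Dx$, which agrees with $x$ outside $A$. By
\eqref{conv}, \eqref{delta} and the third case of Lemma \ref{split},
\begin{equation}\label{exc}
\dist(x,\X_A)\le g_m^c+\frac\alpha\delta\,\tg_m(2\tmu_m^d+1)
\le g_m^c+\frac3t\,\tg_m\tmu_m^d .
\end{equation}
If $D\ne\Gamma_k$, we use \eqref{basic} with
$s=\max\{\alpha,\delta\}\le\delta/t$. The second case of Lemma \ref{split}
gives
\[
\dist(x,\X_A)\le g_m^c+\frac{\alpha+s}\delta\cdot2\,\tg_m\tmu_m^d
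\le g_m^c+\frac4t\,\tg_m\tmu_m^d .
\]
This proves \eqref{new3}.

Now let $t=1$. The coefficients of $f$ have modulus at least $\alpha$ at the
$k$ points of $A\setminus B$, and at most $\alpha$ outside $A\cup B$. We can
therefore choose the greedy ordering so that $\Gamma_k\subset A\cup B$. If
$D=\Gamma_k$, then \eqref{exc} is the desired bound. Otherwise, consider
\[
y=(f-P_{\Gamma_k}f)+P_Dx-P_{D\setminus\Gamma_k}f .
\]
Since $\Gamma_k\subset A\cup B$, this vector agrees with $x$ outside $A$. The
coefficients of $P_Dx$ and of $P_{D\setminus\Gamma_k}f$ have modulus at most
$\delta=a_k$. Applying \eqref{conv}, with the second case of Lemma
\ref{split} for $D$ and the first case for $D\setminus\Gamma_k$, we obtain
\[
\|y\|\le g_m^c+2\,\tg_m\tmu_m^d+\tg_m\tmu_m^d .
\]
This proves \eqref{new2}. \qed

\section{Examples}\label{s4}

In this section we prove Theorem \ref{th3}. We fix $t$ and one of the cases
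(i), (ii), together with the corresponding $\nu_m$ and $C$. We first build an
extremal configuration of functions on $(0,\infty)$. We then discretize it,
which gives an example for one value of $m$. Finally we put infinitely many
such examples into a single basis.

The idea behind the constant $3$ is the following. The set $B$ has two parts.
One is thin and evenly spread through the greedy set of $f$, and the other
comes later in the greedy ordering. A long interval of the greedy set always
meets the thin part. So the disjoint parameter never compares the greedy set
with the whole of $B$, and each part can be as large as $\tmu_m^d$ allows.
The first part enters the error once and the second part twice.

\subsection{A continuous model}
Here $|E|$ is the Lebesgue measure of $E\subset(0,\infty)$, and $\chi_E$ is
its characteristic function. For a bounded measurable function $h$ on
$(0,\infty)$ and $\rho>0$, let
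\[
[h]_\rho=\frac1\rho\,\sup_{|E|\le\rho}\int_E|h| .
\]
This norm is nonincreasing in $\rho$, any two of these norms are equivalent,
and $[h]_1\le\min\{\|h\|_1,\|h\|_\infty\}$. A set is \emph{elementary} if it
is a finite union of intervals $(r,r']$ with rational endpoints. A \emph{step
function} is a real linear combination of characteristic functions of
elementary sets.

\begin{proposition}\label{model}
Let $M\ge3/t$ and $0<\theta\le1$. There exist a norm $N$ equivalent to
$[\,\cdot\,]_1$, disjoint elementary sets $A,B\subset(0,3]$ of measure $1$, a
step function $\phi$ supported in $(0,3]\setminus A$, a bounded function
$w:(0,4]\to(0,\infty)$, and numbers $\alpha,\kappa>0$ with the following
properties.
\begin{enumerate}
\item[(a)] $|\int\phi h|\le N(h)$ for every $h$.
\item[(b)] The function $w(s)+\kappa s$ is nonincreasing, $w\ge t\alpha$ on
$A$, and $w\le\alpha$ outside $A\cup B$.
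\item[(c)] $N(w\chi_I)\le1+\theta$ for all intervals $I\subset(0,1]$, and
$N(w\chi_I)\le3$ for all intervals $I\subset(0,2]$.
\item[(d)] $\int_B(\alpha|\phi|+w\phi)\ge1+CM-\theta$.
\item[(e)] $N(h')\le(M+\theta)N(h)$ whenever $|h|=\chi_E$, $|h'|=\chi_F$ and
$|E|=|F|\le1$. In case {\rm(ii)} this is asserted only for disjoint $E$ and
$F$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Parameters.} Let $d\in(0,\frac12]$ be rational. In case (i) we take
$H=1$, and also $d=\frac12$ if $t<1$. In case (ii) we take $H=1+1/d$. Define
\begin{equation}\label{V}
V=\begin{cases}
Hd+2(1-d)&\text{if }t=1,\\[1mm]
\dfrac{Hd+1-d}t+(1-d)\Big(2+\dfrac1H\log\dfrac1t\Big)&\text{if }t<1 .
\end{cases}
\end{equation}
In case (i) with $t<1$ we have $V=C$. In the other three situations $V\to C$
as $d\to0$. We fix $d$ so that $MV>MC-\theta$. The construction depends on a
large integer $\ell\ge1/d$. In this proof, $O(\cdot)$ refers to
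$\ell\to\infty$ with $t,M,d$ fixed.

\smallskip
\emph{Construction.} Divide $(0,1]$ into $\ell$ \emph{cells}
$Q=(i/\ell,(i+1)/\ell]$, and let
\[
B_1=\bigcup_{i=0}^{\ell-1}\Big(\frac i\ell,\frac{i+d}\ell\Big],\qquad
U=(0,1]\setminus B_1,\qquad B_2=(2,3-d],\qquad Z=(0,\ell^{-4}].
\]
Note that $|B_1|=d$ and $Z\subset B_1$. We take
\[
B=B_1\cup B_2,\qquad
A=\begin{cases}U\cup(1,1+d]&\text{if }t=1,\\(1,2]&\text{if }t<1,\end{cases}
\qquad\alpha=\frac1t\Big(1-\frac{\max A}\ell\Big).
\]
Let $\phi_0$ be a step function which equals $1$ on $B_2$ and vanishes
outside $(0,1]\cup B_2$. On $U$ it equals $0$ if $t=1$, and $-1$ if $t<1$. On
$B_1$ it takes the values $\pm H$, with the signs chosen so that
$\int_Q\phi_0=0$ for every cell $Q$. This is possible because $Hd\ge1-d$ when
$t<1$. Put
\[
w_0(s)=\max\Big\{1,\min\Big\{\alpha,\frac1{Hs}\Big\}\Big\}\quad(s>0),
\]
and
\[
w(s)=w_0(s)-\frac s\ell+\ell^2\chi_Z(s),\qquad
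\phi=M\phi_0+\ell^2\chi_Z .
\]
Observe that $1\le w_0\le1/t$, and that $w_0=1$ on $[1,\infty)$.

Let $\cS h$ be the function on $(0,1]$ whose value on each cell $Q$ is the
mean of $h$ over $Q\cap B_1$. It satisfies
\begin{equation}\label{S}
\int_0^1|\cS h|\le\frac1d\int_{B_1}|h| .
\end{equation}
Finally, define
\begin{align*}
q(h)&=[h/w_0]_{1/\ell}+\int_0^1|h-\cS h|+[h\chi_{(1,\infty)}]_1,\\
N(h)&=\max\Big\{q(h),\ \ell^{-2}[h]_{\ell^{-4}},\
\Big|\int\phi h\Big|\Big\}.
\end{align*}
For each $\ell$, the norm $N$ is equivalent to $[\,\cdot\,]_1$ and satisfies
(a).

\smallskip
\emph{Proof of} (b). The monotonicity holds with $\kappa=1/\ell$, and $w>0$
if $\ell>4$. On $A$ we have $w\ge1-(\max A)/\ell=t\alpha$. If $t=1$, a point
$s\notin A\cup B$ satisfies $s>\max A$, so $w(s)=1-s/\ell\le\alpha$. If
$t<1$, then $\alpha\ge1$ for large $\ell$, and $w\le w_0\le\alpha$ outside
$Z\subset B$.

\smallskip
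\emph{Proof of} (c). Let $h$ have bounded variation, and let $\beta$ be a
bounded function with mean zero on each cell. Estimating the oscillation of
$h$ cell by cell gives
\begin{equation}\label{BV}
\int_0^1|h-\cS h|\le\frac{\Var h}\ell,\qquad
\Big|\int_0^1\beta h\Big|\le\frac{\|\beta\|_\infty\Var h}\ell .
\end{equation}
Let $I\subset(0,2]$ be an interval. Then $w\chi_I$ is the sum of
$(w_0-s/\ell)\chi_I$, whose variation is $O(1)$, and of
$\ell^2\chi_{Z\cap I}$, whose integral is at most $\ell^{-2}$.

Hence the first term of $q(w\chi_I)$ is at most $1+1/\ell$. The second term
is $O(1/\ell)$, by \eqref{S} and \eqref{BV}. The third term is at most $1$,
and it vanishes if $I\subset(0,1]$. Next,
$\ell^{-2}[w\chi_I]_{\ell^{-4}}\le1+O(\ell^{-2})$. Since $\phi$ vanishes on
$(1,2]$, \eqref{BV} with $\beta=\phi_0$ gives
\[
\int_I\phi w=\ell^4|Z\cap I|+O(1/\ell),
\]
and $\ell^4|Z\cap I|\le1$. So (c) holds for large $\ell$.

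\smallskip
\emph{Proof of} (d). We have
\[
\int_B(\alpha|\phi|+w\phi)
=1+M\Big(\frac1t\int_B|\phi_0|+\int_{B_2}w_0\phi_0
+\int_{B_1}w_0\phi_0\Big)+O(1/\ell).
\]
The first two integrals on the right equal $Hd+1-d$ and $1-d$. If $t=1$, then
$w_0\equiv1$ and the third integral is zero. If $t<1$, we apply \eqref{BV}
with $\beta=\phi_0$ and then with $\beta=\chi_U-(1-d)$, and find
\[
\int_{B_1}w_0\phi_0=\int_Uw_0+O(1/\ell)=(1-d)\int_0^1w_0+O(1/\ell).
\]
Moreover,
\[
\int_0^1w_0=1+\int_1^\alpha\frac{du}{Hu}=1+\frac1H\log\frac1t+O(1/\ell).
\]
Thus the integral in (d) tends to $1+MV$ as $\ell\to\infty$, and (d) follows.

\smallskip
\emph{Proof of} (e). Let $h,h',E,F$ be as in (e), and put
$\tau=\min\{1,\ell|E|\}$. Using $1\le w_0\le1/t$, \eqref{S} and $\ell\ge1/d$,
we get
\begin{equation}\label{qq}
q(h)\ge t\tau,\qquad q(h')\le\tau+|F|+\frac{|F\cap B_1|}d\le3\tau .
\end{equation}
So $q(h')\le Mq(h)$. The second entry of $N$ has the same value at $h$ and at
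$h'$. It remains to estimate
\begin{equation}\label{third}
\Big|\int\phi h'\Big|\le M\int_F|\phi_0|+\ell^2|F\cap Z| .
\end{equation}

Suppose first that $|E|<1/\ell$. For large $\ell$, the first term on the
right of \eqref{third} is at most $MH|E|\le t\ell|E|\le q(h)$. The second is
at most $\ell^{-2}[h]_{\ell^{-4}}$. Their sum is at most $2N(h)\le MN(h)$.

Suppose now that $|E|\ge1/\ell$. The rightmost part of $E$ of measure
$1/\ell$ lies in $[\,|E|-1/\ell,\infty)$, and $1/w_0(s)\ge\min\{1,Hs\}$. This
bounds the first term of $q(h)$ from below, and \eqref{S} bounds the sum of
the other two. We obtain
\begin{equation}\label{qlow}
q(h)\ge\min\{1,H|E|\}-\frac H\ell+\Big(|E|-\frac{|E\cap B_1|}d\Big)_+ .
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_F|\phi_0|\le q(h)+\frac H\ell .
\end{equation}
Since $|\phi_0|\le H$, this follows from \eqref{qlow} if $H|E|\le1$, which
always happens in case (i). In case (ii) we have
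$|\phi_0|\le1+d^{-1}\chi_{B_1}$, and $|F\cap B_1|\le d-|E\cap B_1|$ because
$E$ and $F$ are disjoint. Hence
\[
\int_F|\phi_0|\le1+|E|-\frac{|E\cap B_1|}d ,
\]
and \eqref{qlow} gives \eqref{claim} when $H|E|>1$ as well. Finally,
$q(h)\ge t$ by \eqref{qq}. So for large $\ell$ the right side of
\eqref{third} is at most
\[
Mq(h)+MH/\ell+\ell^{-2}\le(M+\theta)q(h).\qedhere
\]
\end{proof}

\subsection{Discretization}
Fix $M$, $\theta$ and the objects given by Proposition \ref{model}. Call $m$
\emph{admissible} if $A$, $B$ and the level sets of $\phi$ are unions of
intervals $((n-1)/m,n/m]$. All multiples of a suitable integer are
admissible. From now on, $O(\cdot)$ and $o(\cdot)$ refer to $m\to\infty$, and
they depend only on the objects just fixed.

For $x=(x_n)\in c_0$, let $Jx$ be the function which equals $x_n$ on
$((n-1)/m,n/m]$. Define a nonincreasing sequence $f$ and a functional $\psi$
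by
\[
f_n=\begin{cases}
w(n/m)&\text{if }n\le4m,\\
w(4)&\text{if }4m<n\le4m+m^2,\\
0&\text{otherwise,}\end{cases}
\qquad
\psi(x)=\frac1{w(4)\,m^2}\sum_{n=4m+1}^{4m+m^2}x_n .
\]
Then $\psi(f)=1$ and $\|f\|_\infty=O(1)$. Since $w$ is monotone,
\begin{equation}\label{riem}
\int_0^4|Jf-w|=O(1/m).
\end{equation}
Consider the continuous seminorm on $c_0$
\begin{equation}\label{p}
p(x)=\max\Big\{m^{1/2}N\big(J(x-\psi(x)f)\big),\ m^{1/4}|\psi(x)|\Big\}.
\end{equation}
If $|\supp x|\le2m$, then $|\psi(x)|=O(1/m)\|x\|_\infty$, and therefore
\begin{equation}\label{sparse}
p(x)=m^{1/2}N(Jx)+O(m^{-1/2})\|x\|_\infty .
\end{equation}
The unit vectors $\be_n$ satisfy $[J\be_n]_1=1/m$. Thus
\begin{equation}\label{atoms}
\sup_np(\be_n)=O(m^{-1/2}).
\end{equation}

\begin{proposition}\label{discrete}
The following holds for all sufficiently large admissible $m$. Let
$\X\subset c_0$ be any Banach space in which the unit vectors are an M-basis
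and such that
\begin{equation}\label{ambient}
\begin{aligned}
\|x\|&\ge\max\{\|x\|_\infty,p(x)\}&&\text{for all }x\in\X,\\
\|x\|&\le\max\{M\|x\|_\infty,p(x)\}&&\text{if }|\supp x|\le5m^2 .
\end{aligned}
\end{equation}
Then
\begin{equation}\label{params}
\nu_m\le M+2\theta,\qquad\tg_m\le(1+2\theta)m^{1/4},\qquad
\tg_{2m}\le4m^{1/4},
\end{equation}
and
\begin{equation}\label{lower}
\Lt\ge(1+CM-2\theta)\,m^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Super-democracy.} Let $E,F\subset\N$ with $1\le|E|=|F|\le m$, and
assume in case (ii) that they are disjoint. By \eqref{sparse} and (e),
\[
p(\one_{\eta F})\le(M+\theta)\,p(\one_{\e E})+o(1).
\]
Since $\|\one_{\e E}\|\ge1$, \eqref{ambient} gives
$\|\one_{\eta F}\|\le(M+2\theta)\|\one_{\e E}\|$ for large $m$.

\smallskip
\emph{Quasi-greedy parameters.} Let $\|x\|\le m^{1/4}$, and write $x=bf+y$
with $b=\psi(x)$. By \eqref{p} and \eqref{ambient},
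\[
|b|\le1,\qquad[Jy]_1=O(m^{-1/4}),\qquad\|x\|_\infty\le m^{1/4}.
\]
Let $\Lambda$ be a greedy set of $x$ with $|\Lambda|=k\le2m$. Put
$\Gamma=\{1,\dots,k\}$ and
$r=|\Lambda\setminus\Gamma|=|\Gamma\setminus\Lambda|$. By greediness,
$\sum_{\Gamma\setminus\Lambda}|x_n|\le\sum_{\Lambda\setminus\Gamma}|x_n|$,
and so
\[
|b|\Big(\sum_{n\in\Gamma\setminus\Lambda}f_n
-\sum_{n\in\Lambda\setminus\Gamma}f_n\Big)
\le\sum_{n\in\Lambda\triangle\Gamma}|y_n|\le4m\,[Jy]_1 .
\]
Since $f$ is nonincreasing and $k+r\le4m$, (b) shows that the expression in
parentheses is at least
\[
\sum_{i=1}^r(f_{k-r+i}-f_{k+i})\ge\frac{\kappa r^2}m .
\]
Hence $|b|(r/m)^2=O(m^{-1/4})$. As $|b|\le1$, it follows that
$|b|\,r/m=O(m^{-1/8})$. Together with \eqref{riem}, this yields
\[
\big[JP_\Lambda x-b\,w\chi_{(0,k/m]}\big]_1
\le[Jy]_1+2\|f\|_\infty\frac{|b|\,r}m+O(1/m)=O(m^{-1/8}).
\]
If $\Lambda'\subset\Lambda$ is another greedy set, we subtract the two
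estimates and get
\[
N(JP_{\Lambda\setminus\Lambda'}x)\le N(w\chi_I)+o(1),\qquad
I=\big(|\Lambda'|/m,\ |\Lambda|/m\big].
\]
By \eqref{sparse} and \eqref{ambient},
\[
\|P_{\Lambda\setminus\Lambda'}x\|\le m^{1/2}\big(N(w\chi_I)+o(1)\big),
\]
uniformly in $x$, $\Lambda$ and $\Lambda'$. The bounds for $\tg_m$ and
$\tg_{2m}$ now follow from (c).

\smallskip
\emph{The Lebesgue parameter.} The sets $A_m=\{n:n/m\in A\}$ and
$B_m=\{n:n/m\in B\}$ are disjoint and have $m$ elements each. Define
\[
x_n=-\alpha\sgn\phi(n/m)\quad\text{for }n\in B_m,\qquad
x_n=f_n\quad\text{for }n\notin B_m .
\]
By (b), $A_m\in G(x,m,t)$. Since $x-f\in\X_{B_m}$ and $p(f)=m^{1/4}$, for
large $m$ we have
\[
\sigma_m(x)\le\|f\|\le\max\{M\|f\|_\infty,m^{1/4}\}=m^{1/4}.
\]
On the other hand, let $z\in\X_{A_m}$. Then $\psi(x-z)=1$, and $\phi$
vanishes on the support of $Jz$. By (a), \eqref{riem} and (d),
\begin{align*}
\|x-z\|&\ge m^{1/2}\Big|\int\phi\,J(x-z-f)\Big|
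=m^{1/2}\Big|\int_B(\alpha|\phi|+\phi\,Jf)\Big|\\
&\ge m^{1/2}\big(1+CM-\theta-o(1)\big).
\end{align*}
This proves \eqref{lower}.
\end{proof}

\begin{remark}
The space $c_0$, with the equivalent norm $\max\{\|x\|_\infty,p(x)\}$,
satisfies \eqref{ambient}. Take $t=1$ and $M=5$ in case (ii), with $\theta$
small. Then \eqref{params} and \eqref{lower} contradict \eqref{SY}. So
\eqref{SY} already fails, for some $m$, for the canonical basis of a renorming
of $c_0$.
\end{remark}

\subsection{Proof of Theorem \ref{th3}}
We define continuous seminorms $p_j$ on $c_0$ and integers $m_j$ recursively,
starting from $p_0=\|\cdot\|_\infty$ and $m_0=1$. At step $j\ge1$, choose
$M_j\ge\max\{j,3/t\}$ such that
\[
p_i\le M_j\|\cdot\|_\infty\qquad\text{for all }i<j .
\]
Apply Proposition \ref{model} with $M=M_j$ and $\theta=1/(jM_j)$. Let $p_j$
be the seminorm \eqref{p} for an admissible $m=m_j>m_{j-1}$ so large that
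Proposition \ref{discrete} applies and
\begin{equation}\label{small}
\sup_np_j(\be_n)\le\frac1{5m_{j-1}^2}.
\end{equation}
The last requirement can be met by \eqref{atoms}.

Put $\|x\|=\sup_{j\ge0}p_j(x)$. This norm dominates $\|\cdot\|_\infty$ and is
lower semicontinuous on $c_0$, so $\{x\in c_0:\|x\|<\infty\}$ is a Banach
space. Let $\X$ be the closed span of the unit vectors in it. The coordinate
functionals separate the points of $\X$, and $\|\be_n\|=\|\be_n^*\|=1$ by
\eqref{small}. Thus the unit vectors are an M-basis of $\X$.

If $|\supp x|\le5m_j^2$ and $i>j$, then $p_i(x)\le\|x\|_\infty$ by
\eqref{small}. Hence \eqref{ambient} holds with $p=p_j$, $M=M_j$ and $m=m_j$,
for every $j\ge1$. By Proposition \ref{discrete}, for $m=m_j$ and
$j\to\infty$,
\begin{gather*}
g_m^c\le(1+o(1))\,m^{1/4},\qquad g_{2m}^c\le5m^{1/4},\\
\tg_m\nu_m\le(M_j+o(1))\,m^{1/4},\qquad
\Lt\ge(1+CM_j-o(1))\,m^{1/4}.
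\end{gather*}
Since $M_j\to\infty$, these estimates imply both \eqref{sharp1} and
\eqref{sharp2}. \qed

\section{Comparison between the bounds}\label{s5}

\begin{remark}\label{gain}
The gain over \eqref{old} is not limited to constants. By
\cite[(5.2)]{BBGHO} one has $\tmu_m\le5\gamma_m\tmu_m^d$, so the right side
of \eqref{old} is at least $\frac2{5t}\tg_m\tmu_m$. The right side of
\eqref{new3} is at most $\frac6t\tg_m\tmu_m^d$. Their quotient is therefore
at least $\tmu_m/(15\tmu_m^d)$. For the basis constructed in the proof of
\cite[Theorem 5.4]{BBGHO}, and any $\theta>0$, this exceeds
$m^{1/2-\theta}$ for infinitely many $m$.
\end{remark}

\begin{remark}
The logarithm in $c(t)$ is the price of using only parameters of order $m$.
Indeed,
\[
\sup_m\Lt\le\sup_mg_m^c+\Big(1+\frac1t\Big)\sup_m\lambda_m .
\]
To see this, keep the notation of Section \ref{s3}, and let $s=t\alpha$ and
$D'=D\cup(\Lambda_s\setminus(A\cup B))$. The vector $T_sf+P_{D'}(x-T_sf)$
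agrees with $x$ outside $A$. The coefficients of its second summand have
modulus at most $\alpha+s$. Moreover, $f$ has at least $|D'|$ coefficients of
modulus at least $s$, namely those in
$(A\setminus B)\cup(\Lambda_s\setminus(A\cup B))$. Now apply \eqref{trunc}
and \eqref{conv}.
\end{remark}

\begin{remark}\label{fixedt}
For a fixed $t<1$, Theorems \ref{th2} and \ref{th3} place the best
coefficient of $\tg_m\tmu_m^d$ between $2+2/t$ and $4/t$. More can be said
when $\tmu_m^d$ is large. By Theorem \ref{th1}, the coefficient
\[
\frac2t+2+\log\frac1t+\frac{c(t)}{\tmu_m^d}
\]
is always sufficient. On the other hand, taking $d=\frac12$ and $H=3$ in
\eqref{V}, the proof of Theorem \ref{th3}(ii) also works with
\[
C=\frac2t+1+\frac16\log\frac1t .
\]
So in the limit $\tmu_m^d\to\infty$ the best coefficient exceeds $2/t$ by a
quantity comparable to $1+\log\frac1t$. Its exact value is not determined
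here.
\end{remark}

\end{document}
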